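\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Testing for the absence of arbitrage:\\
what high frequency data can detect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine to what extent the no-arbitrage condition for a multivariate
continuous It\^o semimartingale can be tested from $n$ observations of one path
on a fixed time interval. We construct a test whose validity requires no
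smoothness of the coefficients and no knowledge of the rank of the covariance
matrix. It detects every increasing profit when the drift is bounded and the
covariance is H\"older continuous. If drift and volatility have regularities
$\alpha,\beta\le1/2$, the test adaptively attains the detection rate
$n^{-2\alpha\beta/(2\alpha+1)}$, which we prove to be minimax optimal.
Consistent testing is impossible for merely continuous volatility, and also for
the remaining kind of arbitrage. Finally, we estimate the riskless part of the
drift at the optimal rate $n^{-\beta}$.
\end{abstract}

\section{Introduction}

Absence of arbitrage is the standing assumption of mathematical finance. In the
statistics of high frequency data it is mostly invoked to explain why prices
should be semimartingales, but it says more than that. For a $d$-dimensional
discounted price process
\[
dX_t=b_t\,dt+\si_t\,dW_t,\qquad c_t=\si_t\si_t^*,
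\]
it forces the \emph{structure condition}: $b_t$ lies in the range of $c_t$, and
the market price of risk is square integrable; see \cite{DS,F}. If $b_t$ has a
component in the kernel of $c_t$, some portfolio gains money at no risk. Such a
portfolio is called an increasing profit.

We ask whether the structure condition can be tested, without a parametric
model, from the observations $X_0,X_{1/n},\dots,X_1$. By Girsanov's theorem the
drift cannot in general be recovered on a finite horizon. Its component in the
kernel of $c_t$ is an exception, since it is determined by the continuous path.
However, the kernel is unknown, it moves randomly, its dimension may change,
and nothing separates it from the directions of small positive variance.

Several related problems have been studied. V\'azquez and Farinelli \cite{VF}
proposed an algorithm which measures arbitrage by projecting returns on an
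estimated null space of the covariance matrix. For parametric hypoelliptic
diffusions, where the kernel is known and constant, the corresponding drift
parameters can be estimated at a fast rate \cite{DiS}. The procedures of
\cite{COR,ATZ} detect violations of a different type, in which the drift
explodes. Tests for the rank of $c_t$ were given in \cite{JP,RW}, and Bull
\cite{B} studied the detection of a random drift in noise. To our knowledge,
neither a consistent test for increasing profits in the general model nor the
size of the smallest detectable profit was known.

We settle both points. Our statistic is bounded in probability under the
structure condition, for every bounded volatility. It diverges in the presence
of an increasing profit if $b$ is bounded and $c$ is H\"older continuous of any
order, and its detection rate is optimal, without logarithmic loss. Two
impossibility results show that the restrictions to increasing profits and to
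more than continuous volatility cannot be removed.

The method replaces the projection on the kernel by the matrix
$h^2(c+h^2I)^{-1}$, which comes from a perturbation of size $h$, and estimates
this matrix from a fixed number of increments. It yields a large family of
portfolios with small risk. We take the best gain in this family, penalized by
a code length as in model selection \cite{BBM}.

Section \ref{sec2} contains the hypotheses and the construction of the
statistic. The test, its optimality and the impossibility results are stated in
Section \ref{sec3}. Section \ref{sec4} deals with estimation, and Section
\ref{sec5} contains the proofs.

\section{Model, assumptions and the statistic}\label{sec2}

\subsection{The model and the hypotheses}

On a filtered space $(\Omega,\f,(\f_t),\PP)$ satisfying the usual conditions,
let
\begin{equation}\label{model}
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\si_s\,dW_s,\qquad t\in[0,1].
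\end{equation}
Here $W$ is a $q$-dimensional Brownian motion, and $b$ and $\si$ are
progressively measurable with values in $\R^d$ and $\R^{d\times q}$ and satisfy
$\int_0^1(|b_t|+|\si_t|^2)\,dt<\infty$. We write $|\cdot|$ for the Euclidean
norm of a vector or a matrix, $\|\cdot\|$ for the operator norm, and $c^+$ for
the pseudo-inverse of $c$. Let $\Pi_t$ be the orthogonal projection on the
kernel of $c_t=\si_t\si_t^*$, and set
\[
A_t=\int_0^t\Pi_sb_s\,ds,\qquad R=\int_0^1|\Pi_tb_t|\,dt,\qquad
\Lambda=\int_0^1b_t^*c_t^+b_t\,dt .
\]
A non-decreasing gain process $\int\theta^*dX$ has no martingale part, so that
$\theta_t\in\ker c_t$ for almost all $t$. Hence $R$ is the largest terminal
value of a non-decreasing gain process with $|\theta_t|\le1$. We split $\Omega$
into the sets
\[
\Omega^0=\{R=0,\ \Lambda<\infty\},\qquad
\Omega^1=\{R>0\},\qquad
\Omega^2=\{R=0,\ \Lambda=\infty\}.
\]
There is no increasing profit if and only if $\PP(\Omega^1)=0$, and no
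arbitrage of the first kind if and only if $\PP(\Omega^0)=1$; see \cite{F}.
These facts serve only for interpretation. Our null hypothesis is $\Omega^0$.
For uniform statements we use, with $L\ge1$,
\[
\Omega^0_L=\{R=0,\ \Lambda\le L,\ \tr c_t\le L\text{ for almost all }t\}.
\]

\subsection{Perturbing a singular covariance matrix}

For a positive semidefinite $d\times d$ matrix $c$ and $h>0$ put
\begin{equation}\label{Ph}
P^h(c)=h^2(c+h^2I)^{-1}
=\frac{h^2\operatorname{adj}(c+h^2I)}{\det(c+h^2I)} .
\end{equation}
If $c$ has rank $r<d$, numerator and denominator are both of order
$h^{2(d-r)}$. Whatever the rank, $P^h(c)$ decreases to the projection $\Pi$ on
$\ker c$ as $h\downarrow0$, and $\Pi\le P^h(c)\le I$. If $\xi\sim\mathcal N(0,c)$
and $\xi'\sim\mathcal N(0,I)$ are independent, then $P^h(c)$ is the regression
matrix of $h\xi'$ on $\xi+h\xi'$. The device of adding a small independent noise
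to handle a volatility of unknown rank is due to Jacod and Podolskij \cite{JP}.
In \eqref{Ph} the noise is integrated out, so nothing has to be simulated.

For $0\le P\le I$ and $u\in\R^d$ we define
\[
|u|_P=(u^*Pu)^{1/2},\qquad \theta(P,u)=\frac{Pu}{|u|_P},
\]
with $\theta(P,u)=0$ if $|u|_P=0$. When $P=P^h(c)$, the portfolio $\theta(P,u)$
maximizes $\theta^*u$ subject to $\theta^*(c+h^2I)\theta\le h^2$. It is thus a
mean-variance optimal portfolio for the perturbed covariance and the guess $u$
for the drift. Only the direction of $u$ matters.

\subsection{Assumptions and construction of the statistic}

The following conditions, in which $\alpha,\beta\in(0,1/2]$ and $L\ge1$, are not
needed under the null hypothesis.

\medskip
\noindent\textbf{Assumption (V-$\beta$):} We have $|b_t|\le L$, $|\si_t|\le L$
and, for $s\le t$,
\[
\E(|\si_t-\si_s|^4\mid\f_s)\le L^4(t-s)^{4\beta}.
\]

\noindent\textbf{Assumption (D-$\alpha$):} We have
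$\E|b_t-b_s|\le L(t-s)^\alpha$ for $s\le t$.

\medskip
Let $\mathcal P(\alpha,\beta,L)$ be the class of models \eqref{model} satisfying
both. Bounded continuous It\^o semimartingales $b,\si$ with bounded coefficients
satisfy the assumptions with $\alpha=\beta=1/2$, and smaller values of $\beta$
cover rough volatility. Nothing is assumed about the rank of $c_t$ or its small
eigenvalues.

Write $\De=1/n$, $t_i=i\De$, $I_i=(t_{i-1},t_i]$ and
$\De_iX=X_{t_i}-X_{t_{i-1}}$. Fix $k=d+4$ and let $n>k$. For $i>k$ let $Y_i$ be
the $d\times k$ matrix with columns $\De_{i-k}X/\sqrt\De,\dots,
\De_{i-1}X/\sqrt\De$, and set
\[
P^h_i=P^h(Y_iY_i^*)\quad(i>k),\qquad P_i^h=0\quad(i\le k).
\]
The matrix $P_i^h$ is observed at time $t_{i-1}$. The size $h$ of the
perturbation runs through
\[
\mathcal H_n=\{2^j\sqrt\De:\ j=0,1,\dots\}\cap(0,2].
\]

For $m\in\{1,\dots,n\}$ we group the increments into $N=\lceil n/m\rceil$
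consecutive blocks of $m$ increments, the last one possibly shorter. A guess for
the direction of the drift is a sequence $u=(u_1,\dots,u_N)$ with
$u_j\in\{-n,\dots,n\}^d$. With $u_0=0$, define a gain, a realized variance and
a code length by
\begin{align*}
G(h,m,u)&=\sum_{i=1}^n\theta(P_i^h,u_{\lceil i/m\rceil})^*\De_iX,\qquad
V(h)=\sum_{i=1}^n|\De_iX|_{P_i^h}^2,\\
D(u)&=\log n+\sum_{j=1}^N\big(1+\log(1+|u_j-u_{j-1}|)\big).
\end{align*}
The test statistic is
\begin{equation}\label{stat}
T_n=\max_{h,m,u}\ \frac{G(h,m,u)}{V(h)/\eta+\eta D(u)},\qquad
\text{where }\eta=\eta(h,m)=h\sqrt{m\De}.
\end{equation}

\begin{rem}
The statistic does not involve $\alpha$, $\beta$ or $L$. To decide whether
$T_n>z$, one maximizes $G(h,m,u)-z\eta D(u)$ over $u$ for each pair $(h,m)$.
This expression is a sum of functions of the pairs $(u_{j-1},u_j)$, so dynamic
programming does it in time polynomial in $n$ for fixed $d$.
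\end{rem}

\section{The main results and the test for arbitrage}\label{sec3}

\subsection{The behavior of the statistic}

We begin with the null hypothesis.

\begin{theo}\label{T1}
There are constants $K_0,K_1$ depending only on $d$ such that, for every model
\eqref{model} and all $n>k$, $L\ge1$ and $x>0$,
\[
\PP\big(\{T_n>K_0+5L^2+x\}\cap\Omega^0_L\big)\le\frac1n+2e^{-x/(K_1L)} .
\]
\end{theo}

On the alternative the relevant scale is
\[
\rho_n=n^{-2\alpha\beta/(2\alpha+1)} .
\]

\begin{theo}\label{T2}
a) Suppose that the paths of $b$ are bounded and those of $c$ are H\"older
continuous. The bounds and the exponent may be random. Then
$T_n/\log n\to\infty$ in probability on $\Omega^1$.

b) There are $K$ and $n_0$, depending only on $d,\alpha,\beta,L$, such that for
every model in $\mathcal P(\alpha,\beta,L)$ and all $n\ge n_0$ and $y,z>0$,
\[
\PP(T_n\le z,\ R\ge y\rho_n)\le\frac{K(1+z)}y .
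\]
\end{theo}

\subsection{The test and its optimality}

The two theorems immediately give the following.

\begin{cor}\label{C1}
a) Let $z_n\to\infty$ with $z_n=O(\log n)$, and take the critical region
$\mathcal C_n=\{T_n>z_n\}$. If $c$ has bounded paths, then
$\PP(\mathcal C_n\cap\Omega^0)\to0$. Under the assumptions of Theorem
\ref{T2}(a), $\PP(\mathcal C_n\cap\Omega^1)\to\PP(\Omega^1)$.

b) For $\ep>0$ there are $z=z(d,L,\ep)$ and $y=y(d,\alpha,\beta,L,\ep)$ such
that, for all large $n$,
\[
\sup\PP(\{T_n>z\}\cap\Omega_L^0)\le\ep,\qquad
\sup_{\mathcal P(\alpha,\beta,L)}\PP(T_n\le z,\ R\ge y\rho_n)\le\ep,
\]
where the first supremum is over all models \eqref{model}.
\end{cor}

The rate $\rho_n$ cannot be improved, even if the null hypothesis is reduced to
Brownian motions.

\begin{theo}\label{T3}
Let $d\ge2$. There is an absolute constant $y_0>0$ with the following property.
For all $\alpha,\beta\in(0,1/2]$ there are models
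$\PP_n\in\mathcal P(\alpha,\beta,1)$ with $\PP_n(R\ge y_0\rho_n)\to1$, and
models $\PP_n'$ with $b=0$ and constant $c$, $\tr c\le1$, such that the total
variation distance between the laws of $(X_{t_i})_{0\le i\le n}$ under $\PP_n$
and $\PP_n'$ tends to $0$.
\end{theo}

Thus, at separation $y_0\rho_n$, the sum of the two maximal error probabilities
of any test is at least $1-o(1)$.

\begin{rem}
Under $\PP_n$ the volatility is deterministic and has constant rank, and its
non-zero singular value is bounded away from $0$. The discrete sampling creates
an apparent noise of level $h=n^{-\beta}$ in the riskless direction. Note that
$\rho_n=h^{2\alpha/(2\alpha+1)}$ is larger than the classical rate
$h^{4\alpha/(4\alpha+1)}$ for detecting a deterministic signal in white noise
\cite{IS}. The reason is that an adapted drift can be correlated with the noise.
\end{rem}

\subsection{What cannot be tested}

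A test is a measurable function $\phi_n$ of $(X_{t_i})_{0\le i\le n}$ with
values in $[0,1]$, giving the probability of rejection. The next result shows
that H\"older continuity cannot be weakened to continuity in Corollary
\ref{C1}(a), and that $\Omega^2$ cannot be added to the alternative.

\begin{theo}\label{T4}
Let $d\ge2$. Suppose that $\limsup_n\E\phi_n\le\gamma$ for every model with
$\Omega^0=\Omega$ and continuous deterministic coefficients. Then
$\liminf_n\E\phi_n\le\gamma$ holds

a) for some model with $\Omega^1=\Omega$, constant $b$ and continuous
deterministic $\si$;

b) for some model with $\Omega^2=\Omega$ and deterministic $b,\si$ of class
$C^\infty$.
\end{theo}

\begin{rem}
All our results concern the model \eqref{model}. We do not treat jumps,
observation noise or drifts that are singular in time, and we make no claim on
the optimal rate for regularities above $1/2$.
\end{rem}

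\section{Estimation of the riskless drift}\label{sec4}

After a rejection one would like to know the process $A$. Since the kernel is a
discontinuous function of the matrix, we now impose a spectral gap. Let
$\mathcal E(\beta,L)$ be the class of models which satisfy (V-$\beta$) and in
which all non-zero singular values of $\si_t$ are at least $1/L$, for all $t$.
The rank is still unknown, and $b$ need not have any regularity. We set
\[
\widehat A^n_t=\sum_{i\le nt}P_i^h\,\De_iX\qquad\text{with }h^2=n^{-\beta}.
\]

\begin{theo}\label{T5}
a) There is $K=K(d,L)$ such that, for every model in $\mathcal E(\beta,L)$,
\[
\E\sup_{t\le1}|\widehat A^n_t-A_t|\le Kn^{-\beta}.
\]

b) If $d\ge2$ and $L\ge9$, every estimator $\widetilde A$ based on
$(X_{t_i})_{0\le i\le n}$ satisfies
\[
\sup_{\mathcal E(\beta,L)}\PP\big(|\widetilde A-A_1|\ge n^{-\beta}/54\big)
\ge\frac14 .
\]
\end{theo}

\section{Proofs}\label{sec5}

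Subsection \ref{ss1} contains two martingale inequalities which need no
smoothness, and Theorem \ref{T1} follows from them in Subsection \ref{ss2}.
The matrix $Y_iY_i^*$ is not a consistent estimator of $c_t$, but in Subsection
\ref{ss3} we show that the two become comparable after perturbation, uniformly
over all ranks. This gives Theorem \ref{T2} in Subsection \ref{ss4}. The
negative results are proved in Subsections \ref{ss5} and \ref{ss6}, and Theorem
\ref{T5} in Subsection \ref{ss7}. We omit the superscript $h$ of $P_i^h$ when no
confusion is possible.

\subsection{Two martingale inequalities}\label{ss1}

We first record two properties of the portfolios. Since
$\theta(P,u)=P^{1/2}e$ with $|e|\le1$,
\begin{equation}\label{th1}
|\theta(P,u)^*v|\le|v|_P,\qquad \theta(P,u)^*c\,\theta(P,u)\le\tr(Pc).
\end{equation}
Moreover $\theta(P,u)^*u=|u|_P$. So for all $\delta>0$ and $v\in\R^d$,
\begin{equation}\label{th2}
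\theta(P,u)^*v\ \ge\ |\delta u|_P-|v-\delta u|_P\ \ge\ |v|_P-2|v-\delta u| .
\end{equation}
Let $M(h,m,u)$ be defined as $G(h,m,u)$, with $\int_{I_i}\si_t\,dW_t$ in place
of $\De_iX$, and put
\[
q_i=\int_{I_i}\tr(P_i^hc_t)\,dt,\qquad Q(h)=\sum_{i=1}^nq_i,\qquad
\mu_i=(P_i^h)^{1/2}\int_{I_i}\si_t\,dW_t .
\]
Choose $K_0\ge4$ so large that
$\sum_{v\in\mathbb Z^d}e^{-K_0}(1+|v|)^{-K_0}\le1$.

\begin{lem}\label{L1}
There is an event $\Omega_n$ with $\PP(\Omega_n)\ge1-1/n$ on which, for all
$(h,m,u)$,
\[
|M(h,m,u)|\le\frac{Q(h)}{2\eta}+K_0\,\eta D(u).
\]
\end{lem}

\begin{proof}
For fixed $(h,m,u)$, the variable $M(h,m,u)$ is the terminal value of a
continuous local martingale $M$ with $\langle M\rangle_1\le Q(h)$, by
\eqref{th1}. The processes $\exp(\pm M/\eta-\langle M\rangle/(2\eta^2))$ are
supermartingales. By Markov's inequality the bound fails with probability at
most $2e^{-K_0D(u)}$. Summing over the differences $u_j-u_{j-1}$ gives
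$\sum_ue^{-K_0D(u)}\le n^{-K_0}$. There are at most $n^2$ pairs $(h,m)$, and
$2n^{2-K_0}\le1/n$.
\end{proof}

\begin{lem}\label{L2}
There is $K_1=K_1(d)$ such that, if $\tr c_t\le L$ identically, then for all
$h,x>0$,
\[
\PP\Big(Q(h)>2\sum_{i=1}^n|\mu_i|^2+xh^2\Big)
\le\exp\Big(-\frac{xh^2}{K_1L\De}\Big).
\]
\end{lem}

\begin{proof}
Let $w_i=q_i-2|\mu_i|^2$ and write $\E_i$ for the conditional expectation given
$\f_{t_{i-1}}$. We have $w_i\le q_i\le L\De$ and $\E_iw_i=-\E_iq_i$. By the
Burkholder--Davis--Gundy (BDG) inequality there is $K_1\ge1$ with
\[
\E_iw_i^2\le K_1\E_iq_i^2\le K_1L\De\,\E_iq_i .
\]
Take $a=1/(K_1L\De)$. As $e^y\le1+y+y^2$ for $y\le1$, we get
$\E_ie^{aw_i}\le1$. Hence $\E\exp(a\sum_iw_i)\le1$, and Markov's inequality
concludes.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{ss2}

Replacing $\si_t$ by $\si_t1_{\{\tr c_t\le L\}}$ does not change $X$ on
$\Omega^0_L$, so we may assume $\tr c_t\le L$. The bounds of Lemma \ref{L2}, for
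$h\in\mathcal H_n$, sum to at most $\sum_{j\ge0}\exp(-4^jx/(K_1L))$. This is at
most $2e^{-x/(K_1L)}$ whenever the latter number is below $1$. It is therefore
enough to bound $T_n$ on the part of $\Omega_L^0\cap\Omega_n$ where
$Q(h)\le2\sum_i|\mu_i|^2+xh^2$ for all $h\in\mathcal H_n$.

On $\Omega^0_L$ we have $b_t=\si_t\lambda_t$ for almost all $t$, where
$\lambda_t=\si_t^*c_t^+b_t$. The numbers $\Lambda_i=\int_{I_i}|\lambda_t|^2dt$
sum to $\Lambda\le L$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{dr}
\int_{I_i}|b_t|_{P_i}\,dt\le\sqrt{q_i\Lambda_i}.
\end{equation}
Since $q_i\le L\De$, this gives $\sum_i|\mu_i|^2\le2V(h)+2L^2\De$. As
$\De\le h^2$, it follows that
\[
Q(h)\le4V(h)+(4L^2+x)h^2 .
\]
By \eqref{th1} and \eqref{dr},
\[
G(h,m,u)-M(h,m,u)\le\sqrt{Q(h)\Lambda}\le\frac{Q(h)}{2\eta}+\frac{\eta L}2 .
\]
Finally $D(u)\ge N\ge1/(m\De)$, so that $D(u)\ge1$ and
$h^2/\eta\le\eta D(u)$. Together with Lemma \ref{L1}, these bounds yield
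\[
G(h,m,u)\le\frac{4V(h)}\eta+\Big(K_0+\frac L2+4L^2+x\Big)\eta D(u).
\]
Hence $T_n\le K_0+5L^2+x$. \qed

\subsection{The local covariance matrices}\label{ss3}

In this subsection (V-$\beta$) holds, and $K$ denotes constants depending only
on $d$ and $L$. Fix $i>k$ and put $s=s_i=t_{i-k-1}$. We decompose
\[
Y_i=\si_s\Gamma+Z,
\]
where $\Gamma$ is the $q\times k$ matrix of the normalized increments of $W$.
It has independent standard normal entries and is independent of $\f_s$. The
columns of $Z$ are
$\De^{-1/2}\int_{I_j}(b_t\,dt+(\si_t-\si_s)\,dW_t)$ for $i-k\le j<i$. The BDG
inequality and $\beta\le1/2$ give
\begin{equation}\label{Z}
\E(|Z|^4\mid\f_s)\le K\De^{4\beta}.
\end{equation}

Let $r\le d$ be the rank of $\si_s$, and let $O$ be an $\f_s$-measurable
$q\times r$ matrix whose columns form an orthonormal basis of the range of
$\si_s^*$. Given $\f_s$, the $r\times k$ matrix $O^*\Gamma$ is standard
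Gaussian. Let $\nu$ and $\nu'$ be its smallest and largest singular values, with
$\nu=\nu'=1$ if $r=0$. For all $v\in\R^d$,
\begin{equation}\label{comp}
\nu|\si_s^*v|-|Z||v|\ \le\ |Y_i^*v|\ \le\ \nu'|\si_s^*v|+|Z||v| .
\end{equation}
If $r\ge1$, then $\nu^{-2}$ is at most the trace of
$(O^*\Gamma\Gamma^*O)^{-1}$. Each diagonal entry of this matrix is the inverse
squared distance of a row of $O^*\Gamma$ from the span of the other rows. It is
therefore the inverse of a $\chi^2$ variable with $k-r+1\ge5$ degrees of
freedom, and is square integrable. Thus
\begin{equation}\label{nu}
\E(\nu^{-4}+\nu'^2\mid\f_s)\le K .
\end{equation}
We also set $b_t'=b_{(t-(k+1)\De)\vee0}$ and $\omega_n=\int_0^1|b_t-b_t'|\,dt$.

\begin{lem}\label{L3}
Let $h\ge\De^\beta$.

a) We have $\E Q(h)+\E V(h)\le Kh^2$.

b) There are a constant $\kappa=\kappa(d,L)\in(0,1]$ and a variable
$\chi_n\ge0$ with $\E\chi_n\le K\sqrt\De$ such that
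\[
\sum_{i=1}^n\int_{I_i}|b_t|_{P_i}\,dt\ \ge\ \kappa R-2\omega_n-\chi_n .
\]
\end{lem}

\begin{proof}
a) If $v=P_i^{1/2}e$ with $|e|=1$, then $|v|\le1$ and $|Y_i^*v|\le h$. So
\eqref{comp} gives $\|\si_s^*P_i^{1/2}\|\le(h+|Z|)/\nu$. For $t\in I_i$ we
deduce from \eqref{Z}, \eqref{nu} and the Cauchy--Schwarz inequality that
\[
\E\tr(P_ic_t)\le2d\,\E\big((h+|Z|)^2\nu^{-2}\big)+2\E|\si_t-\si_s|^2\le Kh^2 .
\]
This bounds $\E Q(h)$, and $\E V(h)\le2\E Q(h)+2L^2\De\le Kh^2$.

b) Let $t\in I_i$, and put
\[
\zeta=\big(1+2\nu'^2+2|Z|^2/h^2\big)^{1/2},\qquad
\zeta_t'=\big(2+2|\si_t-\si_s|^2/h^2\big)^{1/2}.
\]
By \eqref{comp} and the triangle inequality,
\[
Y_iY_i^*+h^2I\le\zeta^2(c_s+h^2I),\qquad
c_s+h^2I\le\zeta_t'^2(c_t+h^2I).
\]
We invert these inequalities and use $\Pi_t\le P^h(c_t)$. For all $v$ this gives
\[
|v|_{P_i}\ge\zeta^{-1}|v|_{P^h(c_s)},\qquad
|\Pi_tv|\le\zeta_t'\,|v|_{P^h(c_s)} .
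\]
Now $\E(\zeta^2+\zeta_t'^2\mid\f_s)\le K$, and so
$\E(\zeta^{-1}\mid\f_s)\ge K^{-1/2}$ by Jensen's inequality. The vector $b_t'$
is $\f_s$-measurable. Consequently, for a small enough $\kappa$, the variables
\[
S_i=\int_{I_i}\big(|b_t'|_{P_i}-\kappa|\Pi_tb_t'|\big)\,dt\qquad(i>k)
\]
satisfy $\E(S_i\mid\f_{s_i})\ge0$. They are $\f_{t_i}$-measurable and bounded by
$L\De$. The centered variables $\bar S_i=S_i-\E(S_i\mid\f_{s_i})$ are orthogonal
as soon as their indices differ by more than $k$, whence
$\E|\sum_i\bar S_i|\le K\sqrt\De$. Replacing $b'$ by $b$ changes $\sum_iS_i$ by
at most $2\omega_n$, and the first $k$ intervals contribute at most $kL\De$ to
$R$. The claim follows with $\chi_n=|\sum_i\bar S_i|+kL\De$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{ss4}

\textbf{1) A lower bound for the gain.} Assume (V-$\beta$) and take the
$h\in\mathcal H_n$ with $\De^\beta\le h<2\De^\beta$. Let $m\le n$, put
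$\ell=m\De$, and let $\delta>0$ satisfy $L/\delta+1\le n$. Denote by $J_j$ the
time interval covered by the $j$th block and by $\bar b_j$ the average of $b$
over $J_j$. Set
\[
\omega_m'=\sum_{j=1}^N\int_{J_j}|b_t-\bar b_j|\,dt .
\]
Let $u_j$ be obtained by rounding down the coordinates of $\bar b_j/\delta$.
Then $u$ is an admissible guess, and $|\bar b_j-\delta u_j|\le\delta\sqrt d$.
This guess is random and not predictable, which does no harm because Lemma
\ref{L1} holds for all guesses at once. By \eqref{th2} and Lemma \ref{L3}(b), we
have on $\Omega_n$
\begin{equation}\label{gain}
G(h,m,u)\ge\kappa R-B_n,\qquad V(h)/\eta+\eta D(u)\le B_n,
\end{equation}
where
\[
B_n=2\omega_n+2\omega_m'+2\delta\sqrt d+\chi_n+\frac{Q(h)+V(h)}\eta
+K_0\eta D(u)+L1_{\Omega_n^c}+|G(h,m,u)|1_{\Omega_n^c}.
\]
Since $R\le L$, the last two terms make \eqref{gain} valid on all of $\Omega$.
We have $|G(h,m,u)|\le\sqrt{nV(h)}$ by \eqref{th1}, and $\PP(\Omega_n^c)\le1/n$.
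So by the Cauchy--Schwarz inequality and Lemma \ref{L3}(a), these two terms have
expectation at most $Kh$. Using $h^2/\eta=h/\sqrt\ell$ and $\ell\le1$, we obtain
\begin{equation}\label{B}
\E B_n\le K\big(\E\omega_n+\E\omega_m'+\delta+h/\sqrt\ell
+h\sqrt\ell\;\E D(u)\big).
\end{equation}

\medskip\noindent
\textbf{2) Proof of (b).} Constants may now depend on $\alpha$ and $\beta$ too.
Put
\begin{equation}\label{ell}
\ell_0=\De^{2\beta/(2\alpha+1)}\in[\De,1],\qquad\text{so that}\qquad
\rho_n=\ell_0^\alpha=\De^\beta/\sqrt{\ell_0}.
\end{equation}
Take $m=\lceil n\ell_0\rceil$ and $\delta=\rho_n$, which is allowed for large
$n$. Then $\ell_0\le\ell\le2\ell_0$. By (D-$\alpha$),
$\E\omega_n+\E\omega_m'\le K\rho_n$, and $\E|u_j-u_{j-1}|\le K$ for $j\ge2$.
Also $|u_1|\le n\sqrt d$ and $N\le2/\ell$. Hence
\[
\E D(u)\le K(\log n+N)\le K/\ell,
\]
and \eqref{B} gives $\E B_n\le K\rho_n$. If $T_n\le z$, then \eqref{gain}
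implies $\kappa R\le(1+z)B_n$. Markov's inequality finishes the proof of (b).

\medskip\noindent
\textbf{3) Proof of (a).} Suppose first that (V-$\beta$) holds. For large $n$
take $m=\lceil nh\rceil$ and $\delta=\sqrt h$. Translations are continuous in
$L^1$, and averages over partitions with vanishing mesh converge in $L^1$. So
$\omega_n$ and $\omega_m'$ tend to $0$ pathwise, and also in mean since they are
bounded. Moreover $D(u)\le K(\log n)/\ell$. Hence $\E B_n\to0$, and
\[
\E\big(V(h)/\eta+\eta D(u)\big)\le K\sqrt h\,\log n=o(1/\log n).
\]
By the first inequality in \eqref{gain}, $T_n/\log n\to\infty$ in probability on
$\{R>0\}$.

In the general case we may, after extending the space, represent $X$ with
$\si_t=c_t^{1/2}$. The square root is $1/2$-H\"older on positive semidefinite
matrices, so $\si$ has H\"older paths. For an integer $L\ge2$ put $\beta=1/L$
and
\[
H_t=\sup_{s\le t}|\si_s|+\sup_{s<s'\le t}\frac{|\si_{s'}-\si_s|}{(s'-s)^\beta},
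\qquad\tau=\inf\{t:H_t>L\}\wedge1,
\]
where $H_0=|\si_0|$. The process $H$ is adapted, non-decreasing and
left-continuous. Therefore the model with coefficients $b_t1_{\{|b_t|\le L\}}$
and $\si_{t\wedge\tau}1_{\{|\si_0|\le L\}}$ satisfies (V-$\beta$). It has the
same $X$ and $R$ as the original model on
$\{H_1\le L,\ \sup_t|b_t|\le L\}$. These events increase to $\Omega$ as
$L\to\infty$, which proves (a). \qed

\subsection{Proof of Theorem \ref{T3}}\label{ss5}

Here and in the other lower bounds we take $d=2$ and $X_0=0$. For larger $d$ one
adds coordinates equal to $0$. The construction combines two known effects. A
rapidly oscillating matrix of rank one has averages of full rank, as in the
lower bounds of \cite{RW}. A Brownian motion can also have non-canonical
representations with non-zero drift; see \cite{JY}.

\medskip\noindent
\textbf{1) The volatility.} For a constant $\gamma\in(0,1/9]$ to be fixed below,
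let $q=1$ and
\begin{equation}\label{osc}
\si_t=\gamma\big(1,\ \sqrt2\,\De^\beta\cos(2\pi nt)\big)^* .
\end{equation}
Then $|\si_t|\le1$ and $|\si_t-\si_s|\le9\gamma|t-s|^\beta$. With
$e_2=(0,1)^*$ we have $|\Pi_te_2|^2\ge1/3$. The functions $1$ and
$\sqrt2\cos(2\pi nt)$ are orthogonal on each $I_i$, so
\begin{equation}\label{inc}
\int_{I_i}\si_t\,dW_t=\gamma\sqrt\De\,(\ep_i',\ \De^\beta\ep_i)^*,
\end{equation}
where all $\ep_i,\ep_i'$ are independent and standard normal.

\medskip\noindent
\textbf{2) The drift.} With $\ell_0$ as in \eqref{ell}, let $p=\De/(2\ell_0)$
and $a=1-p\in[1/2,1)$. Let $U_0\sim\mathcal N(0,(1-a^2)^{-1})$ be
$\f_0$-measurable, and define for $1\le i\le n$
\[
U_i=aU_{i-1}+\ep_i,\qquad
g_i=-\gamma\De^{\beta-1/2}\,\frac{1-a^2}a\,U_{i-1}.
\]
Put $g(0)=g_0=g_1$, $\psi(x)=4x-3x^2$, and
\[
g(t)=g_{i-1}+\psi(nt-i+1)(g_i-g_{i-1})\qquad(t\in I_i).
\]
Since $\psi(0)=0$ and $\psi(1)=\int_0^1\psi=1$, the process $g$ is continuous
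and adapted, and $\int_{I_i}g(t)\,dt=\De g_i$. With the drift $g(t)e_2$, the
second coordinate of $\De_iX$ equals
\[
\gamma\De^{\beta+1/2}\Big(\ep_i-\frac{1-a^2}aU_{i-1}\Big)
=-\frac{\gamma\De^{\beta+1/2}}a\,(U_{i-1}-aU_i).
\]
The sequence $(U_i)$ is stationary and Gaussian, hence reversible. So the
variables $U_{i-1}-aU_i$ are independent and standard normal, and they are
independent of $(\ep_i')$. The sample therefore has exactly the same law as
under the model $\PP_n'$ with $b=0$ and
$c=\gamma^2\operatorname{diag}(1,\De^{2\beta}/a^2)$. For this model
$\tr c\le5\gamma^2\le1$.

\medskip\noindent
\textbf{3) Regularity.} We have $p\le1-a^2\le2p$ and
$\De^{2\beta-1}p=\rho_n^2/2$. Thus, for $i,j\ge1$,
\[
\gamma^2\rho_n^2/2\le\E g_i^2\le4\gamma^2\rho_n^2,\qquad
\E(g_i-g_j)^2\le8\gamma^2\rho_n^2\min(1,p|i-j|).
\]
As $\psi$ is Lipschitz on $[0,1]$ and $\alpha\le1/2$, there is an absolute
constant $C$ with
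\[
\E|g(t)-g(s)|\le C\gamma\rho_n\min\big(1,\sqrt{|t-s|/\ell_0}\big)
\le C\gamma|t-s|^\alpha .
\]
Fix $\gamma=\min(1/9,1/C)$. Let $\PP_n$ be the model with volatility \eqref{osc}
and drift $((-1)\vee g(t)\wedge1)e_2$. It belongs to
$\mathcal P(\alpha,\beta,1)$. We have $\sup_t|g(t)|\le4\max_i|g_i|$, and
$\rho_n$ is a negative power of $n$. By the Gaussian tail bound, the probability
that the truncation is ever active tends to $0$. This proves the statement on
total variation.

\medskip\noindent
\textbf{4) The size of the profit.} When the truncation is not active,
$R\ge F/\sqrt3$ with $F=\De\sum_{i=1}^n|g_i|$. We have
$\E F\ge\gamma\rho_n/\sqrt\pi$. By Gebelein's inequality, the correlation of
$|g_i|$ and $|g_j|$ is at most that of $g_i$ and $g_j$, which is $a^{|i-j|}$.
Hence
\[
\operatorname{Var}F\le4\gamma^2\rho_n^2\cdot2\De/p
=16\gamma^2\rho_n^2\ell_0=o(\rho_n^2).
\]
Since $\sqrt{3\pi}<4$, Chebyshev's inequality gives the result with
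$y_0=\gamma/4$. \qed

\subsection{Proof of Theorem \ref{T4}}\label{ss6}

a) For $f\in C[0,1]$ let $\E_f$ refer to the model with $b=e_2$ and
$\si_t=(1,f(t))^*$. In this model $R=\int_0^1(1+f^2)^{-1/2}dt>0$. The increments
are independent and Gaussian, with mean $\De e_2$ and covariance
\[
\begin{pmatrix}\De&\int_{I_i}f\\[1mm] \int_{I_i}f&\int_{I_i}f^2\end{pmatrix}.
\]
Let $\mathcal O_j$ be the set of all $f$ such that, for some $n\ge j$, these $n$
matrices are invertible and $\E_f\phi_n<\gamma+1/j$. Non-degenerate Gaussian
laws depend continuously on their parameters in total variation, so
$\mathcal O_j$ is open.

We claim that it is dense. Fix $f$ and $\ep>0$, and add $\ep W'$ to the second
coordinate of $X$, where $W'$ is an independent Brownian motion. The new model
has $R=0$ and $\Lambda=\ep^{-2}$, so it satisfies $\E\phi_n<\gamma+1/j$ for all
large $n$. Put $w_i=n\int_{I_i}f(t)\sin(2\pi nt)\,dt$. Then $\max_i|w_i|\to0$ by
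uniform continuity. Let $a_i$ be the positive root of
$a_i^2/2+2a_iw_i=\ep^2$, and define the continuous function
\[
\tilde f(t)=f(t)+a_i\sin(2\pi nt),\qquad t\in[t_{i-1},t_i].
\]
For large $n$ we have $\sup|\tilde f-f|\le2\ep$. Moreover
$\int_{I_i}\tilde f=\int_{I_i}f$ and
$\int_{I_i}\tilde f^2=\int_{I_i}f^2+\ep^2\De$. At stage $n$, the sample
therefore has the same law under $\tilde f$ as in the model with $\ep W'$. So
$\tilde f\in\mathcal O_j$, which proves the claim. By Baire's theorem
$\bigcap_j\mathcal O_j$ is not empty, and any of its elements proves (a).

b) We use a single coordinate, with $\si_t=e^{-1/t}$ and $\si_0=0$. Let
$\mathcal B$ be the Fr\'echet space of $C^\infty$ functions on $[0,1]$ which
vanish at $0$ together with all derivatives. For every drift $b\in\mathcal B$ we
have $R=0$ and $\Lambda(b)=\int_0^1b_t^2e^{2/t}dt$. The functions vanishing near
$0$ form a dense subspace $\mathcal B_0$, on which $\Lambda<\infty$. For each
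$n$ the map $b\mapsto\E_b\phi_n$ is continuous. Hence the sets
\[
\{b:\ \E_b\phi_n<\gamma+1/j\text{ for some }n\ge j\}
\]
are open and contain $\mathcal B_0$. The sets $\{b:\Lambda(b)>j\}$ are open by
Fatou's lemma. They are dense because
$\Lambda(b+\ep e^{-1/(2t)})=\infty$ for $b\in\mathcal B_0$ and $\ep>0$. Baire's
theorem gives a drift which lies in all these sets. \qed

\subsection{Proof of Theorem \ref{T5}}\label{ss7}

a) We use the notation of Subsection \ref{ss3}, now with $h^2=\De^\beta$. The
non-zero singular values of $\si_s\Gamma$ are at least $\nu/L$. On the event
$\{|Z|\le\nu/(2L)\}$, every singular value of $Y_i$ is therefore at most $|Z|$
or at least $\nu/(2L)$. On this event
\[
\xi:=\|Y_i^*(Y_iY_i^*+h^2I)^{-1}\|\le|Z|/h^2+2L/\nu .
\]
Since $\Pi_sY_i=\Pi_sZ$, we have $\|\Pi_s(I-P_i)\|\le|Z|\xi$. Next,
$|(I-\Pi_s)v|\le L|\si_s^*v|$ for all $v$, and $\|Y_i^*P_i\|=h^2\xi$. So
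\eqref{comp} gives $\|(I-\Pi_s)P_i\|\le L(h^2\xi+|Z|)/\nu$. From
$P_i-\Pi_s=(I-\Pi_s)P_i-\Pi_s(I-P_i)$ we conclude that
\[
\|P_i-\Pi_s\|\le K\Big(\frac{|Z|^2}{h^2}+\frac{|Z|}\nu+\frac{h^2}{\nu^2}\Big).
\]
This bound also holds off the event, where
$\|P_i-\Pi_s\|\le1\le2L|Z|/\nu$. By \eqref{Z} and \eqref{nu},
$\E\|P_i-\Pi_s\|^2\le K\De^{2\beta}$.

For $t\in I_i$ we have $\Pi_t(I-\Pi_s)=\Pi_t(\si_s-\si_t)\si_s^+$, and the same
with $s$ and $t$ exchanged. Hence $\|\Pi_t-\Pi_s\|\le2L|\si_t-\si_s|$, and
\[
\E\|P_i-\Pi_t\|^2\le K\De^{2\beta}\qquad(t\in I_i,\ i>k).
\]
Since $\Pi_t\si_t=0$, we have $A_t=\int_0^t\Pi_s\,dX_s$. So for $j\ge k$,
\[
\widehat A^n_{t_j}-A_{t_j}
=-A_{t_k}+\sum_{i=k+1}^j\int_{I_i}(P_i-\Pi_t)\,dX_t .
\]
The coefficients $b$ and $\si$ are bounded, and $A$ is $L$-Lipschitz. Doob's
inequality now gives (a).

b) Take the volatility \eqref{osc} with $\gamma=1/9$, and the two constant
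drifts $0$ and $\gamma\De^\beta e_2$. Both models belong to
$\mathcal E(\beta,9)$. By \eqref{inc} the two samples are Gaussian with the same
covariance, and their means are at Mahalanobis distance $1$. Their total
variation distance is thus less than $1/2$. The two values of $A_1$ differ by at
least $\gamma\De^\beta/3=\De^\beta/27$, because $e_2^*\Pi_te_2\ge1/3$. The
events on which $\widetilde A$ is at distance less than $\De^\beta/54$ from one
or the other value are disjoint. Hence the two error probabilities sum to at
least $1/2$. \qed

\end{document}
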